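\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of blow-up for Yang-Mills heat flow]{A short proof of stable blow-up for the $SO(d)$-equivariant supercritical Yang-Mills heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d>10$ and every positive integer $l$, the $SO(d)$-equivariant Yang-Mills heat flow
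\[
\partial_tu-\partial_r^2u-\frac{d-3}{r}\partial_ru+\frac{d-2}{r^2}u(1-u)(2-u)=0
\]
has smooth solutions which concentrate a stationary state at the rate $(T-t)^{l/\gamma(d)}$, and this behavior is $(l-1)$-codimension stable. We give a short proof of this theorem of Yi, including the convergence in high Sobolev norms. The function $r^\gamma(1-u)$ solves a heat equation with absorption. Because of this sign, a single bootstrap inequality can be closed with Laguerre polynomials and the maximum principle.
\end{abstract}
\maketitle

\noindent\textbf{KEYWORDS:} Yang-Mills heat flow; Type II blow-up; Maximum principle; Stability.

\smallskip
\noindent\textbf{MSC:} 35B44, 35B40, 35K58

\section{Introduction}

Let $A=A_j\,\mathrm{d}x^j$ be a connection on the trivial bundle $\R^d\times SO(d)$, with curvature $F_{jk}=\partial_jA_k-\partial_kA_j+[A_j,A_k]$. The Yang-Mills heat flow
\[
\partial_tA_j=-\sum_k\big(\partial_kF_{jk}+[A_k,F_{jk}]\big)
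\]
is the gradient flow of the squared $L^2$ norm of the curvature. For the $SO(d)$-equivariant connections $A_j=r^{-2}u(t,r)(xe_j^{\top}-e_jx^{\top})$, $r=|x|$, it reduces to
\begin{equation}\label{YM}
\partial_tu-\partial_r^2u-\frac{d-3}{r}\partial_ru+\frac{d-2}{r^2}u(1-u)(2-u)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
see \cite{We}. The symmetry $u\mapsto u(t/\lambda^2,r/\lambda)$ multiplies the energy by $\lambda^{d-4}$, so the problem is energy supercritical when $d\ge5$.

The flow is global in dimensions two and three by R\aa de \cite{Ra}, and in dimension four by Schlatter, Struwe and Tahvildar-Zadeh \cite{SST} and Waldron \cite{Wa}. Singularities for $d\ge5$ were found by Naito \cite{Na} and Grotowski \cite{Gr}. For $5\le d\le9$, Weinkove \cite{We} gave an explicit self-similar solution, whose stability is due to Donninger and Sch\"orkhuber \cite{DS} and Glogi\'c and Sch\"orkhuber \cite{GS}. For $d\ge10$, Bizo\'n and Wasserman \cite{BW} excluded self-similar blow-up for \eqref{YM}.

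Two constructions of type II blow-up are known for $d>10$. Yi \cite{Yi} uses the modulation and energy method of Merle, Rapha\"el and Rodnianski \cite{MRR}, in the form given to it by Ghoul, Ibrahim and Nguyen \cite{GIN} for the harmonic map heat flow. This requires an approximate solution of high order, coercivity of the iterated linearized operator and a hierarchy of energy estimates. The same scheme was recently applied to the Keller-Segel system in \cite{HQSW}. Bensouilah, Duong and Ghoul \cite{BDG} construct the eigenfunctions of a time-dependent linearized operator, in the spirit of Collot, Merle and Rapha\"el \cite{CMR}, and combine them with the maximum principle and pointwise semigroup estimates. Our purpose is to prove Yi's theorem without either construction.

To state it, let $Q$ be the stationary solution of \eqref{YM} with $Q(r)=\frac12r^2+O(r^4)$ at the origin, and set
\[
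\gamma:=\frac{d-4-\sqrt{(d-6)^2-12}}{2},\qquad \hbar:=\Big\lfloor\frac12\Big(\frac{d-2}{2}-\gamma\Big)\Big\rfloor .
\]
Radial functions are viewed as functions on $\R^{d-2}$, so that $L^2=L^2(r^{d-3}\mathrm{d}r)$. Fix a smooth cut-off $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and write $\chi_B:=\chi(\cdot/B)$. For $b=(b_1,\dots,b_L)$ with $0<b_1<1$, we deform $Q$ into
\begin{equation}\label{Qb}
Q_b:=Q+\chi_B\,(1-Q)\sum_{k=1}^Lb_kr^{2k},\qquad B:=b_1^{-1/2}|\log b_1| .
\end{equation}

\begin{thm}\label{main}
Let $d>10$, let $l\ge1$ and $L\ge l+2$ be integers, and let $\Bbbk:=L+\hbar+1$. There is a smooth radial $u_0$ for which the solution of \eqref{YM} blows up at a finite time $T$ and has the form
\begin{equation}\label{decomp}
u(t,r)=Q\Big(\frac r{\lambda(t)}\Big)+q\Big(t,\frac r{\lambda(t)}\Big),\qquad\lambda(t)=c(u_0)(T-t)^{l/\gamma},\quad c(u_0)>0,
\end{equation}
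with
\begin{equation}\label{sob}
\lim_{t\to T}\|\nabla^\sigma q(t)\|_{L^2}=0\qquad\text{for all }\sigma\in[2\hbar+4,2\Bbbk].
\end{equation}
This blow-up is $(l-1)$-codimension stable, in the following sense. There are $b^*,\kappa_0,m>0$, depending only on $d,l,L$, such that whenever
\[
0<b_1<b^*,\qquad|b_k|\le\kappa_0b_1^k\quad\text{for }l<k\le L,
\]
and $q_0$ is a bounded radial function with $q_0(0)=0$ and
\begin{equation}\label{small}
\|q_0\|_{L^2(r\le1)}+\|\nabla^{2\hbar+4}q_0\|_{L^2}+\|\nabla^{2\Bbbk}q_0\|_{L^2}\le\kappa_0b_1^m,
\end{equation}
one can choose $b_k=O(b_1^k)$, $2\le k\le l$, so that the solution with data $u_0=Q_b+q_0$ satisfies \eqref{decomp} and \eqref{sob}.
\end{thm}

\begin{rk}
This is Theorem 1.1 of \cite{Yi}, with stability understood as in Remark 1.1 and Definition 6.1 there. Homogeneous norms of these orders determine a function only up to polynomials, and \cite{Yi} does not specify a class for the Cauchy problem. We work with bounded data, with no restriction on the size of $\|q_0\|_{L^\infty}$. The local term in \eqref{small} is controlled in \cite{Yi} through orthogonality conditions, which we do not impose. In fact the only smallness we use is the weaker pointwise condition \eqref{adm}. For $l=1$ there is no parameter to choose, and the blow-up is stable.
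\end{rk}

The proof belongs to the line of work begun by Herrero and Vel\'azquez \cite{HV} and Mizoguchi \cite{Mi} for the semilinear heat equation. Its closest precedent is the construction of Biernat and Seki \cite{BS} for the harmonic map heat flow, which does not address stability. From these works we take the linearization at the singular steady state (here $u\equiv1$), its Laguerre spectrum, the use of regular steady states as barriers near the origin, and the topological choice of the unstable modes. The conjugation which removes an inverse square potential is classical, see \cite{VZ}. Comparison with the equation linearized at a singular steady state is familiar from the study of grow-up, see \cite{PY,FWY}.

What shortens the argument is the way these tools are combined. The function $w=r^\gamma(1-u)$ solves a heat equation with a monotone absorption term, so heat polynomials are barriers for $|w|$ all the way to $r=0$. We can therefore attach the barriers at two \emph{fixed} self-similar radii, where a Gaussian $H^1$ norm controls $w$. They bound the nonlinear term by a positive power of the ratio of the bubble scale to the parabolic scale, and this suffices to close the estimate of the $H^1$ norm. Unlike in \cite{BS,BDG}, there is no intermediate region to match and no estimate of the kernel of the linearized flow. The profile is identified afterwards by one more barrier, and \eqref{sob} then follows from parabolic regularity.

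Section \ref{s2} collects the facts we need on the ground state and the linearized operator. Section \ref{s3} describes the data and the bootstrap assumption, and Section \ref{s4} derives pointwise bounds from it. We close the bootstrap in Section \ref{s5} and prove Theorem \ref{main} in Section \ref{s6}.

\subsection*{Notations}
We put $n:=d-2$ and $N:=n-2\gamma=2+\sqrt{(d-6)^2-12}$. Since $d\ge11$,
\begin{equation}\label{num}
\gamma^2-(n-2)\gamma+n=0,\qquad1<\gamma<2,\qquad N>5,\qquad2\hbar+4>\frac n2 .
\end{equation}
We write $\Lambda:=r\partial_r$ and $\Delta_\nu:=\partial_r^2+\frac{\nu-1}r\partial_r$ for real $\nu$, and use the same symbols in other radial variables. The relation $f\lesssim g$ stands for $f\le Cg$ with a constant $C$, and $f\simeq g$ for $f\lesssim g\lesssim f$.

\section{On the ground state and the linearized operator}\label{s2}

\subsection{Three forms of the equation}
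Set $U:=u/r^2$, $v:=1-u$ and $w:=r^\gamma v$. By \eqref{num}, equation \eqref{YM} is equivalent to each of
\begin{align}
\partial_tU&=\Delta_{n+4}U+3nU^2-nr^2U^3,\label{eqU}\\
\partial_tv&=\Delta_nv+nr^{-2}(v-v^3),\label{eqv}\\
\partial_tw&=\Delta_Nw-nr^{-2}v^2w.\label{eqw}
\end{align}

Let $\XX$ be the space of radial functions in $C_b^3(\R^n)$ which vanish at the origin. For $u_0\in\XX$, the function $U_0=u_0/r^2$ lies in $C^1_b(\R^{n+4})$ and $(1+r^2)U_0$ is bounded. The nonlinearity in \eqref{eqU} is locally Lipschitz for the norm $\|(1+r^2)U\|_{L^\infty}$. The usual contraction argument for Duhamel's formula on $\R^{n+4}$ thus gives a unique maximal solution. It is smooth for $t>0$ and continues as long as this norm stays bounded. Its lifespan is lower semicontinuous in $u_0\in\XX$. The functions $U$ and $\nabla U$ are continuous in $(t,x,u_0)$, and bounded in $x$ locally uniformly in $(t,u_0)$. Since $v(0,0)=1$, and $v-v^3$ has the sign of $-v$ when $|v|>1$, the maximum principle gives
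\begin{equation}\label{bdd}
\|v(t)\|_{L^\infty}\le\|v(0)\|_{L^\infty}.
\end{equation}

We shall also use the standard \emph{interior estimates} \cite{LSU}. If $z$ is a bounded solution of $\partial_tz=\Delta z+G(x,z)$ in a parabolic cylinder and $G$ is smooth, then on any smaller cylinder with the same final time each derivative of $z$ is bounded in terms of $G$ and $\sup|z|$. For $\partial_tz=\Delta z+hz$, with $h(t,x)$ and all its derivatives bounded, these bounds are linear in $\sup|z|$.

\subsection{The ground state}
The next lemma is known (see \cite{Yi,BDG}). We include a proof, since \eqref{eqw} makes it short.

\begin{lem}\label{ground}
The function $Q$ is defined on $[0,\infty)$. There is $\alpha>0$ such that $V:=1-Q$ and $W:=r^\gamma V/\alpha$ satisfy
\[
0<V<1,\qquad-\gamma V<\Lambda V<0,\qquad0<W<1\qquad\text{for }r>0,
\]
and $W\to1$, $\Lambda W\to0$ as $r\to\infty$. Moreover
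\begin{equation}\label{gap}
Q(r)\simeq\min(1,r^2),\qquad Q(2^{1/\gamma}r)-Q(r)\simeq Q(r)V(r).
\end{equation}
\end{lem}

\begin{proof}
Near the origin, $Q/r^2$ is the smooth stationary solution of \eqref{eqU} with value $\frac12$ at $0$. With $w=r^\gamma V$, equations \eqref{eqv} and \eqref{eqw} read
\[
(r^{n-1}V')'=-nr^{n-3}V(1-V^2),\qquad(r^{N-1}w')'=nr^{N-3}V^2w .
\]
As long as $0<V<1$, they give $V'<0<w'$, so $V$ can reach neither $1$ nor $0$. Hence $V$ is global and $-\gamma V<\Lambda V<0$. Its limit at infinity is $0$, for otherwise the first equation would force $\Lambda V$ to tend to a negative constant. As $w$ increases, the second equation gives
\[
0<\frac{\Lambda w}{w}\le nr^{2-N}\int_0^r\rho^{N-3}V(\rho)^2\,\mathrm{d}\rho .
\]
The right side tends to $0$ at infinity, so $w=O(r^{\gamma-1})$, that is, $V=O(r^{-1})$. Since $N>4$, the right side is then $O(r^{-2})$. Thus $w$ increases to a finite limit $\alpha$, and $\Lambda w\to0$. In each relation of \eqref{gap}, the quotient of the two sides is positive and continuous, with finite positive limits at $0$ and $\infty$.
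\end{proof}

\subsection{Self-similar variables and spectrum}
Given $T>0$, define $\phi$ by
\[
s:=\log\frac T{T-t},\qquad\xi:=\frac r{\sqrt{T-t}},\qquad w(t,r)=\alpha e^{-ls}\phi(s,\xi).
\]
Equivalently,
\begin{equation}\label{defeps}
v=\eps(s)\,\xi^{-\gamma}\phi,\qquad\eps(s):=\alpha T^{-\gamma/2}e^{-(l-\gamma/2)s}.
\end{equation}
Note that $\phi(s,0)=0$, and that $\eps$ decays exponentially because $\gamma<2\le2l$. Equation \eqref{eqw} becomes
\begin{equation}\label{eqphi}
\HH\phi+\FF(\phi)=0,
\end{equation}
where
\[
\HH:=\partial_s+\LL-l,\qquad\LL:=-\Delta_N+\tfrac12\Lambda,\qquad\FF(\phi):=\frac{n\eps^2\phi^3}{\xi^{2+2\gamma}}=\frac{nv^2\phi}{\xi^2}.
\]

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2((0,\infty),\xi^{N-1}e^{-\xi^2/4}\mathrm{d}\xi)$, and let $\|g\|_1^2:=\|g\|^2+\|g'\|^2$. Let $p_k$ be the multiple of the Laguerre polynomial $L_k^{(N/2-1)}(\xi^2/4)$ with $p_k(0)=1$. It has degree $2k$, and
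\begin{equation}\label{pk}
\LL p_k=kp_k,\qquad\HH\big(e^{(l-k)s}p_k\big)=0,\qquad p_k(\xi)=1-\frac k{2N}\xi^2+O(\xi^4).
\end{equation}
The derivative $p_k'$ is a multiple of $\xi L_{k-1}^{(N/2)}(\xi^2/4)$. By the completeness of the Laguerre polynomials \cite[Chapter V]{Sz}, both $(p_k)_{k\ge0}$ and $(p_k')_{k\ge1}$ are orthogonal bases. Write $g_k:=\langle g,p_k\rangle/\|p_k\|^2$. If $g\in C^1[0,\infty)$ and $g'$ grows at most polynomially, then $\langle g',p_k'\rangle=k\langle g,p_k\rangle$, and so
\begin{equation}\label{pars}
\|g\|_1^2=\sum_{k\ge0}(1+k)g_k^2\|p_k\|^2 .
\end{equation}

\subsection{Maximum principle and an approximate solution}
\begin{lem}\label{mp}
Let $I\subset[0,\infty)$ be a compact interval. Let $z$ be continuous on $[s_1,s_2)\times I$ and smooth in its interior, with $\HH z\le0$ at every interior point where $z>0$. If $z\le0$ for $s=s_1$ and for $\xi\in\partial I$, then $z\le0$.
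\end{lem}

\begin{proof}
Otherwise $e^{-(l+1)s}z$ has a positive maximum on $[s_1,s_3]\times I$ for some $s_3<s_2$. At that point $s>s_1$ and $\xi$ is interior to $I$, hence $\HH z\ge z>0$, a contradiction.
\end{proof}

Since $\FF$ is increasing in $\phi$, the lemma applies to a subsolution of \eqref{eqphi} minus a supersolution. For $a>0$, set
\begin{equation}\label{Phi}
\lambda_a(t):=a^{1/\gamma}\Big(1-\frac tT\Big)^{l/\gamma},\qquad\Phi_a(s,\xi):=aW\Big(\frac r{\lambda_a}\Big),\quad\text{where}\quad\frac r{\lambda_a}=\Big(\frac\alpha{a\eps}\Big)^{1/\gamma}\xi .
\end{equation}
Thus $\phi=\Phi_a$ corresponds to $u=Q(r/\lambda_a(t))$. As $Q$ is stationary, only the time derivative of $\lambda_a$ contributes to the error in \eqref{eqphi}. Since $(T-t)\lambda_a'/\lambda_a=-l/\gamma$, Lemma \ref{ground} gives
\begin{equation}\label{res}
\HH\Phi_a+\FF(\Phi_a)=\frac l\gamma\,\frac{\Lambda V}V\Big(\frac r{\lambda_a}\Big)\Phi_a\in[-la,0].
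\end{equation}
In particular $\Phi_a$ is a subsolution.

\section{Initial data and the bootstrap assumption}\label{s3}

Fix an integer $m>l$, and let $\kappa,b_1>0$ be small.

\begin{definition}
A perturbation $q_0\in\XX$ is \emph{admissible} if
\begin{equation}\label{adm}
|q_0|+|\Lambda q_0|\le\kappa\,QV\,(1+b_1r^2)^m\qquad\text{for all }r\ge0 .
\end{equation}
\end{definition}

We fix an admissible $q_0$ and vary a parameter $\theta=(\theta_0,\dots,\theta_{l-1})\in\R^l$ with $|\theta|\le\frac1{2l}$. In Sections \ref{s3}--\ref{s5}, implicit constants depend only on $d,l,m$, and $o(1)$ denotes a quantity which tends to $0$ as $(\kappa,b_1)\to0$, uniformly in $\theta$, $q_0$ and $s$. By \eqref{pk},
\[
\pi_\theta:=p_l+\sum_{k<l}\theta_k(p_k-p_l)=1-\beta(\theta)\xi^2+O(\xi^4),\qquad\beta(\theta):=\frac1{2N}\Big(l-\sum_{k<l}(l-k)\theta_k\Big)\simeq1 .
\]
Define $T$ and $b_2,\dots,b_l$ as continuous functions of $\theta$ by
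\begin{equation}\label{param}
T:=\frac{\beta(\theta)}{b_1},\qquad1-\sum_{k=1}^lb_kr^{2k}=\pi_\theta\Big(\frac r{\sqrt T}\Big).
\end{equation}
Then $T\simeq b_1^{-1}$ and $|b_k|\lesssim b_1^k$. Of the $l$ parameters, one is spent on the blow-up time, and only $l-1$ enter the data. We take $u_0:=Q_b+q_0$ with $b=(b_1,\dots,b_l,0,\dots,0)$. With $r=\sqrt T\xi$, this means
\begin{align}
u_0(r)&=Q(r)+\chi_B(r)V(r)\big(1-\pi_\theta(\xi)\big)+q_0(r),\label{u0}\\
\phi(0,\xi)&=W(r)\big[1+\chi_B(r)(\pi_\theta(\xi)-1)\big]-\alpha^{-1}r^\gamma q_0(r).\label{phi0}
\end{align}

\begin{lem}\label{data}
\textnormal{(i)} We have $|\phi(0,\xi)|\lesssim(1+\xi^2)^m$ and $\|\phi(0)-\pi_\theta\|_1=o(1)$.

\textnormal{(ii)} There is $\xi_0\in(0,1)$, depending only on $d,l,m$, such that $p_l,p_m\ge\frac34$ on $[0,\xi_0]$ and, for $\kappa,b_1$ small,
\[
0\le u_0(r)\le Q(2^{1/\gamma}r)\qquad\text{for }r\le\xi_0\sqrt T .
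\]
\end{lem}

\begin{proof}
(i) Write \eqref{phi0} as $\phi(0)=\pi_\theta+g-h$ with $h=\alpha^{-1}r^\gamma q_0$. By \eqref{adm} and Lemma \ref{ground},
\[
|h|+|\Lambda h|\lesssim\kappa(1+\xi^2)^m,\qquad|g|+|\Lambda g|\lesssim(1+\xi^2)^l .
\]
As $b_1\to0$ we have $T\to\infty$ and $\sqrt T/B\to0$, so $g$ and $\Lambda g$ tend to $0$ at each $\xi>0$, uniformly in $\theta$. Since $\|\xi^{-1}(1+\xi^2)^m\|<\infty$, the claim follows by dominated convergence.

(ii) For $\xi\le\xi_0<1$ we have $|1-\pi_\theta(\xi)|\lesssim\xi^2\lesssim\min(\xi_0^2,b_1r^2)\lesssim(\xi_0^2+b_1)Q(r)$. Hence \eqref{u0} gives $|u_0-Q|\le C(\xi_0^2+b_1+\kappa)QV$, with $C$ independent of $\xi_0$. Take $\xi_0$ small and use \eqref{gap}.
\end{proof}

Fix $R>1$ larger than all the real zeros of $p_l$ and $p_m$. By the one-dimensional Sobolev inequality, we may fix $\delta>0$ such that $\|g\|_1\le\delta$ implies $|g|\le\frac14$ on $[\xi_0,R]$.

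\begin{definition}[Bootstrap assumption]
Let $S=S(\theta)\in[0,\infty]$ be maximal such that the solution exists and satisfies
\begin{equation}\label{boot}
\|\phi(s)-p_l\|_1<\delta\qquad\text{for }0\le s<S .
\end{equation}
\end{definition}

By the local theory and dominated convergence, $\phi(s)$ is continuous in $(s,\theta)$ for the norm $\|\cdot\|_1$, on the relatively open set where it is defined.

\section{Pointwise estimates and the nonlinear term}\label{s4}

\begin{prop}\label{point}
Let $\kappa,b_1$ be small. For $0\le s<S$ we have
\begin{gather}
\|\FF(\phi(s))\|\lesssim\eps(s)^{1/4},\label{Fest}\\
|u(t,r)|\le C(u_0)\min\big(1,r^2/\lambda_1(t)^2\big).\label{uest}
\end{gather}
In particular, if $S<\infty$, the solution extends beyond $s=S$.
\end{prop}

\begin{proof}
By \eqref{boot},
\begin{equation}\label{mid}
|\phi-p_l|\le\tfrac14\qquad\text{on }[0,S)\times[\xi_0,R].
\end{equation}

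\emph{Step 1.} We claim that
\begin{equation}\label{inner}
0\le u\le Q(r/\lambda_{1/2})\qquad\text{for }\xi\le\xi_0 .
\end{equation}
This says that $\Phi_{1/2}\le\phi\le\xi^\gamma/\eps$. Here $\Phi_{1/2}$ is a subsolution by \eqref{res}, and $\xi^\gamma/\eps$ is the solution corresponding to $u\equiv0$. The three functions vanish at $\xi=0$, and they are ordered at $s=0$ by Lemma \ref{data}(ii). At $\xi=\xi_0$, \eqref{mid} gives $\Phi_{1/2}\le\frac12\le\phi\lesssim1$, while $\eps=o(1)$. So Lemma \ref{mp} proves \eqref{inner}.

For $\xi\le\xi_0$, \eqref{uest} follows from \eqref{inner} and \eqref{gap}. For $\xi\ge\xi_0$ we have $r/\lambda_1\ge\xi_0\sqrt T\ge1$, and it follows from \eqref{bdd}. If $S<\infty$, then \eqref{uest} bounds $(1+r^2)U$ on $[0,S)$, so the solution extends.

\emph{Step 2.} We claim that
\begin{equation}\label{poly}
|\phi(s,\xi)|\lesssim(1+\xi^2)^m\qquad\text{for all }\xi\ge0 .
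\end{equation}
On $[\xi_0,R]$ this is contained in \eqref{mid}. On $[0,\xi_0]$ and on $[R,\infty)$, neither $p_l$ nor $p_m$ vanishes, so
\[
\Psi:=K\big(|p_l|+e^{(l-m)s}|p_m|\big)
\]
is a positive solution of $\HH\Psi=0$ there. By Lemma \ref{data}(i) and \eqref{mid}, there is $K=K(d,l,m)$ such that $|\phi|\le\Psi$ on these two intervals at $s=0$, and at $\xi\in\{0,\xi_0,R\}$ for all $s<S$. On bounded time intervals we also have $|\phi|\le\Psi$ for all large $\xi$, since $\phi=O(\xi^\gamma)$ by \eqref{bdd} and $\gamma<2l$. Let $z:=\pm\phi-\Psi$. Where $z>0$ we have $\pm\phi>0$, and therefore $\HH z=\mp\FF(\phi)\le0$. Lemma \ref{mp} gives $|\phi|\le\Psi$, which proves \eqref{poly}.

\emph{Step 3.} For $\xi\ge\xi_0$, \eqref{poly} gives $|\FF(\phi)|\lesssim\eps^2(1+\xi^2)^{3m}$. For $\xi\le\xi_0$ we have $0\le v\le1$ by \eqref{inner}, and $v\lesssim\eps\xi^{-\gamma}$ by \eqref{defeps} and \eqref{poly}. Hence
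\[
|\FF(\phi)|\lesssim\xi^{-2}v^2\le\xi^{-2}v^{1/4}\lesssim\eps^{1/4}\xi^{-5/2}\qquad\text{for }\xi\le\xi_0 .
\]
Since $N>5$, we obtain \eqref{Fest}.
\end{proof}

\section{Improved bootstrap and transverse crossing}\label{s5}

\begin{prop}\label{trap}
If $\kappa$ and $b_1$ are small enough, depending only on $d,l,m$, then for every admissible $q_0$ there is $\theta$ with $S(\theta)=\infty$. For this $\theta$ there is $a>0$ such that $\|\phi(s)-ap_l\|_1\to0$ as $s\to\infty$.
\end{prop}

\begin{proof}
Take the inner product of \eqref{eqphi} with $p_k$. No boundary terms appear, because $\phi=\xi^\gamma v/\eps$ and $v$ is smooth with bounded derivatives for $s>0$. Writing $\FF_k$ for the coefficients of $\FF(\phi)$, we get
\begin{equation}\label{ode}
\phi_k'=(l-k)\phi_k-\FF_k .
\end{equation}
Set $\phi_-:=(\phi_0,\dots,\phi_{l-1})\in\R^l$ and $\EE:=\sum_{k>l}(k-l)\phi_k^2\|p_k\|^2$. Let $|\theta|\le2\eta$, where $\eta\le\frac1{4l}$ is chosen below. By Lemma \ref{data}(i) and \eqref{pars},
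\begin{equation}\label{init}
\phi_-(0)=\theta+o(1),\qquad|\phi_l(0)-1|\lesssim\eta+o(1),\qquad\EE(0)=o(1).
\end{equation}

\emph{Improved bound.} For $k>l$, \eqref{ode} gives $\big((k-l)\phi_k^2\big)'\le-(k-l)\phi_k^2+\FF_k^2$. Integrating, summing over $k$ and using \eqref{Fest}, we find for $s<S$
\begin{equation}\label{stable}
\EE(s)\le e^{-s}\EE(0)+C\int_0^se^{\tau-s}\eps(\tau)^{1/2}\,\mathrm{d}\tau,\qquad\text{and also}\qquad|\phi_l'|\lesssim\eps^{1/4}.
\end{equation}
Since $\sup\eps$ and $\int_0^\infty\eps^{1/4}$ are $o(1)$, it follows from \eqref{pars} and \eqref{init} that
\[
\|\phi(s)-p_l\|_1\le C_0\big(|\phi_-(s)|+\eta\big)+o(1)
\]
for $s=0$ and for $s<S$, with $C_0=C_0(d,l,m)$. Fix $\eta:=\min\big(\frac1{4l},\frac\delta{8C_0}\big)$, and then take $\kappa,b_1$ small. We obtain
\begin{equation}\label{impr}
\|\phi(s)-p_l\|_1\le\tfrac34\delta\qquad\text{whenever }|\phi_-(s)|\le3\eta .
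\end{equation}
In particular $S>0$. Moreover, if $|\phi_-|<\eta$ on $[0,S)$, then $S=\infty$ by \eqref{impr} and the last assertion of Proposition \ref{point}.

\emph{Transverse crossing.} Suppose that $S(\theta)<\infty$ for all $|\theta|\le2\eta$. Then for each such $\theta$ there is a first time $s_*(\theta)\in[0,S(\theta))$ at which $|\phi_-|\ge\eta$. By \eqref{ode} and \eqref{Fest},
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}s}|\phi_-|^2\ge|\phi_-|^2-o(1)|\phi_-|>0\qquad\text{whenever }s<S\text{ and }|\phi_-|\ge\eta .
\]
Thus $|\phi_-|<\eta$ on $[0,s_*)$ and $|\phi_-|>\eta$ on $(s_*,S)$. On compact time intervals, these strict inequalities and \eqref{boot} persist under small changes of $\theta$. Hence $s_*$ is continuous, and
\[
\Xi(\theta):=-2\eta\,\frac{\phi_-(s_*(\theta))}{|\phi_-(s_*(\theta))|}
\]
maps the ball $|\theta|\le2\eta$ continuously to its boundary. By Brouwer's theorem it has a fixed point, at which $|\theta|=2\eta$. But there \eqref{init} gives $s_*=0$ and $\Xi(\theta)\cdot\theta<0$, a contradiction. So $S(\theta)=\infty$ for some $\theta$.

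\emph{Convergence.} For this $\theta$, \eqref{stable} shows that $\EE(s)\to0$ and that $\phi_l(s)$ has a limit $a$. For $k<l$, the function $\phi_k$ is a bounded solution of \eqref{ode}, so
\[
\phi_k(s)=\int_s^\infty e^{(l-k)(s-\tau)}\FF_k(\tau)\,\mathrm{d}\tau\longrightarrow0 .
\]
Hence $\|\phi(s)-ap_l\|_1\to0$. This implies pointwise convergence on $(0,\infty)$, and $a>0$ because $\phi(s,\xi_0)\ge\frac12$ by \eqref{mid}.
\end{proof}

\section{Convergence to the ground state and conclusion}\label{s6}

Let $u$ be the solution given by Proposition \ref{trap}. From now on constants may depend on $u$. Set
\[
\lambda(t):=\lambda_a(t)=a^{1/\gamma}T^{-l/\gamma}(T-t)^{l/\gamma},\qquad q(t,y):=u(t,\lambda(t)y)-Q(y),
\]
so that \eqref{decomp} holds.

\subsection{Pointwise convergence}
\begin{prop}\label{profile}
For every $y>0$, $q(t,y)\to0$ as $t\to T$. In particular $u$ blows up at time $T$.
\end{prop}

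\begin{proof}
Let $a'>a$. Since $p_l(0)=1$, there is $\xi_1\in(0,\xi_0]$ such that $|ap_l-a|<a'p_l-a$ on $[0,\xi_1]$. At $\xi=\xi_1$ we have $\phi-\Phi_a\to ap_l-a$, by Proposition \ref{trap} and \eqref{Phi}. Hence, taking first $s_1$ and then $K$ large, the function
\[
\Psi:=a'p_l-a+Ke^{(l-m)s}p_m
\]
is positive on $[s_1,\infty)\times[0,\xi_1]$, and dominates $|\phi-\Phi_a|$ for $s=s_1$ and for $\xi\in\{0,\xi_1\}$. It satisfies $\HH\Psi=la$. Let $z:=\pm(\phi-\Phi_a)-\Psi$. Where $z>0$ we have $\pm(\FF(\phi)-\FF(\Phi_a))\ge0$, so $\HH z\le0$ by \eqref{eqphi} and \eqref{res}. Lemma \ref{mp} gives $|\phi-\Phi_a|\le\Psi$ on $[s_1,\infty)\times[0,\xi_1]$.

The point $r=\lambda(t)y$ corresponds to $\xi=(a\eps/\alpha)^{1/\gamma}y$, which tends to $0$. Evaluating there and using \eqref{defeps}, we get
\[
\limsup_{t\to T}|q(t,y)|=\frac\alpha{ay^\gamma}\limsup_{s\to\infty}|\phi-\Phi_a|\le\frac{\alpha(a'-a)}{ay^\gamma}.
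\]
Now let $a'\to a$. Finally $u(t,\lambda(t))\to Q(1)>0=u(t,0)$, so $\|\partial_ru(t)\|_{L^\infty}\to\infty$.
\end{proof}

\subsection{Convergence in Sobolev norms}
\begin{prop}\label{sobolev}
Let $k>n/2$ be an integer. If $\nabla^kq_0\in L^2$, then $\|\nabla^kq(t)\|_{L^2}\to0$ as $t\to T$.
\end{prop}

\begin{proof}
\emph{The region $r\le2$.} Let $t$ be close to $T$, write $\lambda=\lambda(t)$, and recall that $T$ is large. For $\lambda\le\rho\le2$, the function $u(t+\rho^2\tau,\rho x)$ solves \eqref{YM} and is bounded on $-1\le\tau\le0$, $\frac12\le|x|\le2$. The function $\lambda^2U(t+\lambda^2\tau,\lambda x)$ solves \eqref{eqU}, and it is bounded on $-1\le\tau\le0$, $|x|\le2$ by \eqref{uest}, because $\lambda(\cdot)$ decreases. These bounds are uniform in $t$ and $\rho$. The interior estimates therefore give, for every $j\ge0$,
\begin{equation}\label{symb}
\big|\nabla_y^j[u(t,\lambda y)]\big|\le C_j(1+y)^{-j}\qquad\text{for }y\le2/\lambda .
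\end{equation}
(Bounds on all derivatives of a radial function $g$ pass from $\R^{n+4}$ to $\R^n$ by iterating $g'(r)/r=\int_0^1g''(\tau r)\,\mathrm{d}\tau$.) The same scaling argument gives $|\nabla^jQ(y)|\le C_j(1+y)^{-j}$ for all $y$. By Proposition \ref{profile} and the Arzel\`a-Ascoli theorem, $\nabla^kq(t)\to0$ locally uniformly. Since $(1+y)^{-k}\in L^2(\R^n)$, dominated convergence yields $\|\nabla^kq(t)\|_{L^2(y\le2/\lambda)}\to0$.

\emph{The region $r\ge2$.} By scaling,
\[
\|\nabla^kq(t)\|_{L^2(y\ge2/\lambda)}\le\lambda^{k-n/2}\|\nabla^kv(t)\|_{L^2(r\ge2)}+\|\nabla^kQ\|_{L^2(y\ge2/\lambda)} .
\]
It thus suffices to show that $\|\nabla^kv(t)\|_{L^2(r\ge2)}$ stays bounded as $t\to T$. We compare \eqref{eqv} with a regular equation. Let $\omega\ge0$ be smooth on $\R^n$ and equal to $nr^{-2}$ for $r\ge1$, and consider
\begin{equation}\label{aux}
\partial_t\bar v=\Delta\bar v+\omega(\bar v-\bar v^3),\qquad\bar v(0)=v(0).
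\end{equation}
Both $\omega$ and $v(0)$ belong to $Y:=\{g\in L^\infty(\R^n):\nabla^kg\in L^2\}$. Moser's inequality
\begin{equation}\label{moser}
\|\nabla^k(gh)\|_{L^2}\lesssim\|g\|_{L^\infty}\|\nabla^kh\|_{L^2}+\|h\|_{L^\infty}\|\nabla^kg\|_{L^2}
\end{equation}
holds for $g,h\in H^k(\R^n)$ \cite[Chapter 13, \S3]{Ta}. It extends to $Y$ by truncation, since $\|\nabla^k(\chi_\rho g)\|_{L^2}\lesssim\|\nabla^kg\|_{L^2}+\rho^{n/2-k}\|g\|_{L^\infty}$. So $Y$ is an algebra on which the heat semigroup is a contraction, and \eqref{aux} is locally well posed in $Y$. As in \eqref{bdd}, $|\bar v|\le\|v(0)\|_{L^\infty}$. Then Duhamel's formula, \eqref{moser} and Gronwall's lemma show that $\bar v$ exists and is bounded in $Y$ on $[0,T]$.

The difference $z:=v-\bar v$ is bounded and vanishes at $t=0$. For $r>1$ it solves
\[
\partial_tz=\Delta z+hz,\qquad h:=nr^{-2}(1-v^2-v\bar v-\bar v^2)\le n .
\]
By the maximum principle, $|z|\le Ce^{(n+1)t-r}$ for $r\ge1$. The interior estimates for $v$ and $\bar v$ bound all derivatives of $h$ for $T/4\le t<T$, $r\ge\frac32$. Those for $z$ then give $|\nabla^kz|\lesssim e^{-r}$ for $T/2\le t<T$, $r\ge2$. Hence $\nabla^kv=\nabla^k\bar v+\nabla^kz$ is bounded in $L^2(r\ge2)$.
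\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $b_1,b_{l+1},\dots,b_L$ and $q_0$ be as in the theorem. We check that, for suitable $m$ and $\kappa_0$, the perturbation
\[
\tilde q_0:=q_0+\chi_BV\sum_{k=l+1}^Lb_kr^{2k}
\]
is admissible. Since $L\ge3$, \eqref{num} gives $2\Bbbk>\frac n2+4$, so $q_0\in\XX$ by the Sobolev inequality on unit balls. Iterating the Poincar\'e inequality
\[
\|q_0\|_{L^2(r\le2\rho)}\lesssim\|q_0\|_{L^2(r\le\rho)}+\rho^{2\Bbbk}\|\nabla^{2\Bbbk}q_0\|_{L^2}
\]
over $\rho=1,2,4,\dots$ and using the Sobolev inequality again, we deduce from \eqref{small} that $|\nabla^2q_0|\lesssim\kappa_0b_1^m(1+r)^M$. Here $M$ and the implicit constant depend only on $d$ and $L$. Fix an integer $m\ge L$ with $2m\ge M+4$. As $q_0$ and $\nabla q_0$ vanish at the origin, Lemma \ref{ground} gives
\[
|q_0|+|\Lambda q_0|\lesssim\kappa_0b_1^mr^2(1+r)^M\lesssim\kappa_0\,QV(1+b_1r^2)^m .
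\]
Each of the other terms of $\tilde q_0$, and its image under $\Lambda$, is bounded by a multiple of $\kappa_0V(b_1r^2)^k\lesssim\kappa_0QV(1+b_1r^2)^m$. All these constants depend only on $d,l,L$.

Choose $\kappa$ and $b^*$ so that Proposition \ref{trap} applies for $b_1<b^*$, and then $\kappa_0$ so small that $\tilde q_0$ satisfies \eqref{adm}. Proposition \ref{trap}, applied to $\tilde q_0$, and \eqref{param} provide $T$ and $b_2,\dots,b_l$. The corresponding data are exactly $Q_b+q_0$ with $b=(b_1,\dots,b_L)$. By Proposition \ref{profile}, the solution blows up at $T$ in the form \eqref{decomp}. Proposition \ref{sobolev} gives \eqref{sob} for $\sigma=2\hbar+4$ and $\sigma=2\Bbbk$, which both exceed $n/2$, and interpolation gives the values in between. This proves the stability statement. The choice $q_0=0$ yields smooth data, and hence the existence statement. \qed

\end{document}
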